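\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ex}[1]{\mathbf{#1}}
\newcommand{\totl}[1]{\lceil #1\rceil}
\newcommand{\totb}[1]{\underline{#1}}
\newcommand{\tc}[1]{\check{\rvert}_{#1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Msw}{\mathcal M^{st}}
\newcommand{\Mg}{\mathcal M_{[\gamma]}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}

\title{A short proof of the tropical gluing formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Parker's two tropical gluing formulae for Gromov--Witten invariants of exploded manifolds, in their original generality and with gravitational descendants. A curve is rebuilt from its pieces using one gluing parameter for each internal edge, subject to monomial equations and tropical inequalities. Tropical completion deletes the inequalities. Counting solutions of the equations then gives a single identity containing both formulae.
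\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is a short proof of two formulae due to Parker \cite{gfgw}.
\begin{equation}\label{gf1}
\eta\tc\gamma=\frac{k_\gamma}{\abs{\Aut\gamma}}\,i^{[\gamma]}_!\Delta^*\prod_v\eta^{[\gamma_v]}
\end{equation}
\begin{equation}\label{gf2}
\mu\tc\gamma=\frac{1}{\abs{\Aut\gamma}}\,I^{[\gamma]}_!\Delta^*\prod_v\mu^{[\gamma_v]}
\end{equation}
Here $\gamma$ is a tropical curve in the tropical part $\totb{\ex B}$ of an exploded manifold\footnote{We assume the basic language of \cite{iec}, which is summarized in \cite{scgp}. An underline denotes a tropical part, $\totl{\,\cdot\,}$ denotes a smooth part, and $\ex T$ is the group $\mathbb C^*\mathfrak t^{\mathbb R}$.} $\ex B$. The left-hand sides are the contributions of $\gamma$ to the Gromov--Witten invariants
\[\eta:=ev_!(q^E\hbar^{2g-2+n})\qquad\text{and}\qquad\mu:=EV_!(q^E).\]
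Both are pushforwards from the virtual fundamental class of holomorphic curves in $\ex B$, weighted by the energy $E$, genus $g$ and number of ends $n$. The map $ev$ records where the ends of a curve go, and $EV$ also remembers the stabilized domain.

The factors $\eta^{[\gamma_v]}$ and $\mu^{[\gamma_v]}$ are the same invariants for the tropical completion $\ex B\tc v$ at a vertex $v$ of $\gamma$. They count curves with one end for each edge leaving $v$. The pullback $\Delta^*$ matches the two ends belonging to each internal edge, and the pushforwards integrate out the position of that edge. The group $\Aut\gamma$ consists of the automorphisms fixing the ends. Finally, the derivative of $\gamma$ along an edge $e$ is $m_e\geq0$ times a primitive vector, and $k_\gamma$ is the product of the $m_e$ over internal edges. The precise statement, with descendants, is Theorem \ref{main}.

Formula (\ref{gf1}) extends the symplectic-sum formula of \cite{LR,IP,Li} to normal-crossing degenerations, and (\ref{gf2}) contains the splitting and genus-reduction axioms of \cite{KM}. An earlier gluing formula for exploded manifolds is in \cite{egw}. There are now also gluing theorems for log Gromov--Witten invariants, using expansions \cite{Ran}, punctured maps \cite{ACGS,Wu,Gross} or pierced curves \cite{HS,HHS}. These concern algebraic targets and algebraic virtual classes. To our knowledge, \cite{gfgw} contains the only previous proof of (\ref{gf1}) and (\ref{gf2}) in full generality.

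That proof chooses an extra point on every edge of a curve and cuts there. The resulting cut-curves are not exploded manifolds, and need their own moduli stacks. Forgetting the extra points means dividing by partially defined torus actions, which are encoded as Lie groupoids. A fiber-product diagram is then carried from cut-curves to groupoids, and on to quotient stacks, where it fails until it is repaired by tropical completion.

We need neither cut-curves nor groupoids. To see why, suppose that $\gamma$ has two vertices joined by one edge, with derivative $w$ and multiplicity $m$. Near that edge a curve has the form $zz'=\tau$, where the tropical part of the gluing parameter $\tau\in\ex T$ is the length of the edge. Two curves with ends $z\mapsto z^wx$ and $z'\mapsto (z')^{-w}x'$ can be glued with parameter $\tau$ exactly when
\[x'=\tau^wx\]
and some strict tropical inequalities hold, such as $\totb\tau>0$. Tropical completion at $\gamma$ deletes these inequalities. The equation is solvable when $x$ and $x'$ lie in the same $\ex T$--orbit, which is the condition imposed by $\Delta$. It then has $m$ solutions, or, if $m=0$, a whole $\ex T$ of solutions which contributes nothing. This gives (\ref{gf1}). In (\ref{gf2}) the enhanced evaluation map remembers $\tau$, so the factor $m$ disappears.

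The ingredients of this argument have appeared before. Gluing parameters are the classical plumbing coordinates, and their roots account for the multiplicities in \cite{LR,IP}. Section 2 of \cite{scgp} points out that a map from a neck is a pair of maps agreeing on the edge. Our description of an end by a principal bundle parallels the evaluation space of \cite{ACGM}. The scaling symmetry behind Lemma \ref{completion} is used in the proof of \cite[Lemma 4.4]{gfgw}, and the proof of \cite[Lemma 5.1]{gfgw} notes that completion makes the torus actions everywhere defined. The simplification comes from using such actions from the start, and from obtaining both formulae from one identity, Theorem \ref{identity}.

\subsection{Technical assumptions}
Our hypotheses are those of \cite{gfgw}. The exploded manifold $\ex B$ is smooth and complete, its almost-complex structure is $\dbar$--log compatible and tamed by a taming form, and $\totb{\ex B}$ can be affinely immersed in a Euclidean space. In particular $\ex B$ is basic. These hypotheses pass to each $\ex B\tc v$. By \cite{cem}, the holomorphic curves with bounded genus and energy and given derivatives at their ends form a compact set.

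Curves and tropical curves are connected, have labeled ends, and have at least one vertex. Maps have regularity $C^{\infty,\underline1}$, and cohomology means the refined cohomology of \cite[section 9]{dre}.

\subsection{Outline of paper}
Section \ref{background} states the general facts about Kuranishi structures and virtual classes that we take from \cite{uts,evc,vfc}. The original proof uses the same facts, and none of them concerns cutting a curve along $\gamma$. From \cite{gfgw} we quote only the definitions needed to state the formulae.

Section \ref{gluing} describes curves by gluing parameters. Section \ref{kuranishi} compares Kuranishi structures. That step is not new: it is the argument of \cite[Lemma 4.2 and Proposition 4.3]{gfgw}, rewritten using gluing parameters. Section \ref{evaluation} presents the targets of both evaluation maps as orbit spaces, and section \ref{formulae} proves the formulae.

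\section{Kuranishi structures and pushforwards}\label{background}

This section fixes notation, lists the results we quote, and ends with a lemma on integration along the fiber.

\subsection{Tropical completion}
Exploded manifolds have charts $\mathbb R^k\times\ex T_P$, where $P$ is an integral-affine polytope. We shall often enlarge $P$.

\begin{remark}\label{enlarge}
Let $P'\subset P$ be cut out by finitely many strict integral-affine inequalities, and meet every face of $P$. By convexity, an affine function has minimum $0$ on $P'$ if and only if it has minimum $0$ on $P$. The two charts therefore have the same nonzero smooth monomials and the same strata, and so the same smooth part, functions, exploded functions and tensors. In particular, a map from the smaller chart to $\mathbb R^l\times\ex T_Q$ extends uniquely to the larger chart, provided that its tropical part sends $P$ into $Q$.
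\end{remark}

Tropical completion at $p\in P$, written $\tc p$, replaces $P$ by the cone of rays from $p$ through $P$; see \cite[section 7]{vfc}. It is functorial, depends only on a neighborhood of $p$ in $P$, and makes compact spaces complete. A completed map is determined by its restriction to the fiber over $p$. For a family of curves, $\tc\gamma$ denotes the disjoint union of the completions at all points whose tropical curve is isomorphic to $\gamma$.

\subsection{Embedded Kuranishi structures}
The following definitions are from \cite[section 2]{evc}. Let $\mathcal M$ be the stack $\Msw(\ex B)$ of stable, not necessarily holomorphic, curves, or a decorated version of it. In a decorated version, the decorations of a family over $\ex F$ are parametrized by an exploded manifold that maps to $\ex F$ properly and with bijective derivative.

The operator $\dbar$ is a section of the sheaf $\mathcal Y$ of $(0,1)$--forms that take values in $f^*T\ex B$ and vanish on edges. The tangent space $T_f\mathcal M$ consists of pairs, a variation of the complex structure vanishing on edges and a section of $f^*T\ex B$, modulo vector fields on the domain. It is complex when $f$ is holomorphic. For such $f$, let $D_t$ be the linear homotopy from $D_0=D\dbar$ to its complex-linear part $D_1$.

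A Kuranishi chart $(\mathcal U,V,\ex F/G)$ consists of an open substack $\mathcal U$, a complex, simply-generated subsheaf $V\subset\mathcal Y$ on $\mathcal U$ to which every $D_t$ is transverse, and a family over $\ex F$ whose quotient by the finite group $G$ represents $\dbar^{-1}V\subset\mathcal U$. It is oriented by deforming $T_f\ex F=D_0^{-1}V$ to the complex space $D_1^{-1}V$. An embedded Kuranishi structure is a locally finite collection of charts covering the holomorphic curves, whose sheaves $V$ are nested on overlaps. It must also be extendible: each chart is a superlevel set of a continuous function on a larger chart, the larger charts have the same properties, and each contains the holomorphic curves in the closures of its superlevel sets.

We use three facts.\footnote{Lemma numbers in \cite{evc} are given as they are cited in \cite{gfgw}.}
\begin{itemize}
\item[(K1)] Embedded Kuranishi structures exist, and any two are homotopic. Given a submersion $\Phi$ from $\mathcal M$ to an exploded manifold, there is one which is $\Phi$--submersive. This means that $\Phi$ is a submersion on each $\ex F$, and that $D_t$ remains transverse to $V$ on $\ker T\Phi$. See \cite[Theorem 7.3 and Corollary 7.5]{evc}.

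\item[(K2)] Say that $V$ is \emph{pulled back from domains} on an open substack $\mathcal O$ if there are
\begin{itemize}
\item a family of curves $\ex C\to\ex R$ with a finite group $G$ of automorphisms;
\item a map from the universal curve over $\mathcal O$ to $\ex C/G$ that is a holomorphic isomorphism on fibers;
\item fiberwise $(0,1)$--forms on $\ex C$, with values in vector fields on $\ex B$, that vanish on edges, span a $G$--invariant module over the functions on $\ex R$, and pull back to a basis of $V$.
\end{itemize}
Such a $V$ is simply-generated. Conversely, a holomorphic curve $f$ in a Kuranishi chart has a neighborhood $\mathcal O\subset\mathcal U$ on which $V$ has this form. Moreover, there is a continuous $\rho\colon\mathcal O\to[0,1]$ with $\rho(f)=1$ such that $\mathcal O$ contains every holomorphic curve in the closure of $\{\rho>0\}$. See \cite[Lemmas 6.4 and 7.1]{evc}.

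\item[(K3)] Kuranishi charts on $\Msw(\ex B)$ have universal tropical structure. That is, the polytope of $\ex F$ at $f$ consists of all ways to move each vertex of $\totb f$ within the closed polytope of its stratum, and to give the internal edges nonnegative lengths, without changing any derivative. See \cite[Theorem 3.1]{uts} and \cite[sections 5 and 6]{evc}.
\end{itemize}

\subsection{Pushforwards}
Once genus, energy and the derivatives at the ends are fixed, an embedded Kuranishi structure gives a compact oriented Kuranishi category, which for $\Msw(\ex B)$ is complete. Given a map $a$ from a complete oriented Kuranishi category $\mathcal K$ to an oriented exploded orbifold $\ex A$, \cite{vfc} defines a pushforward $a_!$ on cohomology. It also defines the top Chern class $c(W)$ of a complex vector bundle on $\mathcal K$. Theorems 1.1--1.3 of \cite{vfc} give the following.
\begin{itemize}
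\item[(V1)] Pushforward is invariant under cobordism of $\mathcal K$, together with the map and the class pushed forward.
\item[(V2)] If $\ex A$ and $\mathcal K$ are compatibly submersive over an exploded manifold $\ex Z$, then $a_!$ commutes with base change along a map $\ex Z'\to\ex Z$.
\item[(V3)] Let $\mathcal K$ be a weak product of the $\mathcal K_v$, that is, a Kuranishi category containing all tuples of holomorphic curves, whose charts are open subcharts of product charts. Then $(\prod_va_v)_!\prod_v\theta_v=\prod_v(a_v)_!\theta_v$.
\end{itemize}

Call $\phi\colon\mathcal K_1\to\mathcal K_0$ a \emph{fibration} if the charts of $\mathcal K_1$ are the inverse images $\ex F_1/G$ of the charts $\ex F_0/G$ of $\mathcal K_0$, each $\ex F_1\to\ex F_0$ is a complete submersion, and $V$ and $\dbar$ are pulled back. Say that a complete submersion has \emph{degree} $k>0$ if it is $k$-to-one and preserves orientation, and degree $0$ if its fibers have positive dimension. All our spaces have even dimension.

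\begin{lemma}\label{push}
Let $y\colon\ex A_1\to\ex A_0$ be a submersion of complete oriented exploded orbifolds, and let $b\colon\mathcal K_1\to\ex A_1$ be a map from a complete oriented Kuranishi category.
\begin{enumerate}
\item[(i)] We have $(y\circ b)_!=y_!b_!$.
\item[(ii)] Suppose that $y$ is representable, and that $y\circ b=a\circ\phi$ for a fibration $\phi$ onto a complete oriented $\mathcal K_0$. If $b$ sends each fiber of $\phi$ onto a fiber of $y$ by a submersion of degree $k$, then $b_!\phi^*=k\,y^*a_!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall the construction in \cite[sections 4 and 5.3]{vfc}. The virtual class $[\mathcal K]$ is the zero set of a transverse weighted branched perturbation of $\dbar$. By a thickening of $a\colon\mathcal K\to\ex A$ we mean an extension $\hat a$ of $a$ to an oriented vector bundle $N$ of even rank over $\mathcal K$, whose restriction to $N\rvert_{[\mathcal K]}$ is a submersion near the zero section. To define $a_!\theta$, one takes a thickening that is submersive on each fiber of $N$, multiplies $\theta$ by a Thom form of small support, and integrates along the fibers of $N\rvert_{[\mathcal K]}\to\ex A$.

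Any other thickening gives the same class. Indeed, write the two as $\exp\xi_0$ and $\exp\xi_1$, where $\xi_i\colon N_i\to a^*T\ex A$ and $\xi_1$ is submersive on fibers. Then $\exp((1-t)\xi_0+t\xi_1)$ is a homotopy of thickenings on $N_0\oplus N_1$. At $t=0$ and $t=1$ the Thom form of the unused summand integrates to $1$, so the claim follows from Stokes' theorem.

Part (i) is now Fubini's theorem, because $y\circ\hat b$ is a thickening of $y\circ b$.

For (ii), construct $[\mathcal K_1]$ by pulling back all choices made for $[\mathcal K_0]$. Submersions preserve transversality, so $[\mathcal K_1]=\phi^{-1}[\mathcal K_0]$ with the same weights. Choose a thickening $\hat a\colon N\to\ex A_0$ and a connection on $y$. Parallel transport along the paths $t\mapsto\hat a(t\xi)$ extends $b$ to a map $\hat b\colon\phi^*N\to\ex A_1$ covering $\hat a$. The induced map
\[\phi^*N\longrightarrow N\times_{\ex A_0}\ex A_1\]
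is a submersion of degree $k$, so $\hat b$ is a thickening. Our integrand is pulled back from $N$, so integrating along this map multiplies it by $k$. The remaining integral is $y^*a_!\theta$, since integration along the fiber commutes with base change \cite[section 9]{dre}.
\end{proof}

\section{Gluing curves}\label{gluing}

Here we describe a curve by its pieces and its gluing parameters, and then find what tropical completion does to this description.

\subsection{Ends}
Let $w$ be a connected component of the space of integral vectors on $\ex B$, consisting either of zero vectors or of vectors spanning infinite rays in $\totb{\ex B}$. In a chart with polytope $P=\{\alpha_j\geq0\}$, the vector $w$ exists where $\alpha_j>0$ for every $j$ with $w\alpha_j\neq0$. Dropping those inequalities replaces $P$ by $P+\mathbb Rw$. By Remark \ref{enlarge}, the enlarged charts form an almost-complex exploded manifold $\ex B^w$.

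The group $\ex T$ acts on the whole of $\ex B^w$, with $c$ multiplying the exploded coordinates by $c^w$. If $w$ has multiplicity $m$, every stabilizer is $\{c^m=1\}$. The orbit space $\ex B^w/\ex T$ is again an almost-complex exploded manifold, with polytopes $P/w$.

Near an end, a family of curves over $\ex F$ has a fiber coordinate $z\in\ex T_{[0,\infty)}$. On the end itself, where $\totb z>0$, two such coordinates differ by a $\mathbb C^*$--valued function on $\ex F$. Letting $z$ range over all of $\ex T$ therefore defines a principal $\ex T$--bundle $\ex L\to\ex F$, on which $\totb z$ is well defined. Exploded functions on an end are monomials in $z$. So if the end has derivative $w$, its map to $\ex B$ extends to an equivariant map
\[x\colon\ex L\longrightarrow\ex B^w.\]
The induced maps $\ex F\to\ex B^w/\ex T$, one for each end, form the evaluation map $ev$.

\subsection{Decorated curves}
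A flag $h$ of $\gamma$ is an edge oriented away from one of its vertices, and $w_h$ is the derivative in that direction. An end has one flag. An internal edge has two, $h$ and $\bar h$, with $w_{\bar h}=-w_h$.

For $s$ a vertex or an open edge of $\gamma$, let $\ex B_s$ be the completion of $\ex B$ at a point of $s$. In a chart whose polytope contains $s$, it is obtained by dropping every inequality $\alpha_j\geq0$ with $\alpha_j>0$ on $s$. Making those inequalities strict instead defines the closure $\bar{\ex B}_s$ of the stratum containing $s$. Thus $\bar{\ex B}_s$ is a subset of both $\ex B$ and $\ex B_s$. If $h$ is a flag of $e$ at $v$, then $(\ex B_v)^{w_h}=\ex B_e$.

\begin{defn}
A $\gamma$--decoration of a curve $f$ in $\ex B$ identifies the graph of $\gamma$ with a graph obtained from that of $f$ by contracting internal edges, respecting the labels of ends. We require that $f$ sends the components over each vertex $v$ into $\bar{\ex B}_v$, and the edge over each edge $e$ into $\bar{\ex B}_e$ with the same derivative as $e$. Let $\Mg$ be the stack of families of stable curves with a locally constant $\gamma$--decoration.
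\end{defn}

In a chart whose polytope contains $e$, the requirement that the edge lies in $\bar{\ex B}_e$ follows from the others: an $\alpha_j$ that is positive on $e$ is either positive at $v$ or nonconstant along $w_h$. For a decorated family, $\tc\gamma$ means completion at the points where the decoration is itself an isomorphism of tropical curves.

\begin{lemma}\label{decorate}
The stack $\Mg$ is a decorated moduli stack. If $\tilde{\ex F}$ parametrizes the decorations of a family over $\ex F$, then $\tilde{\ex F}\tc\gamma\to\ex F\tc\gamma$ is an $\abs{\Aut\gamma}$--fold cover.
\end{lemma}

\begin{proof}
Take a small chart $U$ on $\ex F$, with a curve $f$ over the interior of its polytope. The graph of any curve in $U$ is a contraction of the graph of $f$. As the sets $\bar{\ex B}_s$ are closed, each decoration of such a curve comes from a decoration of $f$.

A decoration of $f$ survives exactly where certain nonnegative integral-affine functions on $\totb U$ are positive. These are the lengths of the uncontracted internal edges, and the values, at vertices over $v$, of the $\alpha_j$ with $\alpha_j(v)>0$. Such a subset is closed in $U$ and is an exploded manifold of the same dimension. Over $U$, the space $\tilde{\ex F}$ is the disjoint union of these finitely many subsets, which proves the first claim.

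If the tropical curve at $p\in\totb U$ is isomorphic to $\gamma$, each of the $\abs{\Aut\gamma}$ isomorphisms picks out one of these subsets. Its polytope is a neighborhood of $p$ in $\totb U$, so its completion at $p$ is $U\tc p$.
\end{proof}

\subsection{Gluing parameters}
Write $\ex L_h\otimes\ex L_{\bar h}$ for the product of principal $\ex T$--bundles, so that $cl\otimes\bar l=l\otimes c\bar l$.

\begin{lemma}\label{glue}
A family $\hat f$ of $\gamma$--decorated curves over $\ex F$ is equivalent to the following data:
\begin{itemize}
\item for each vertex $v$, a family $\hat f_v$ over $\ex F$ of curves in $\ex B_v$, whose ends are labeled by the flags $h$ at $v$ and have derivatives $w_h$;
\item for each internal edge $e=\{h,\bar h\}$, a section $\tau_e$ of $\ex L_h\otimes\ex L_{\bar h}$.
\end{itemize}
These data are subject to a matching condition and a positivity condition:
\begin{itemize}
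\item[(M)] $x_h(l)=x_{\bar h}(\bar l)$ in $\ex B_e$ whenever $l\otimes\bar l=\tau_e$;
\item[(P)] $\totb{\tau_e}>0$, and all vertices of curves in $\hat f_v$ lie in $\totb{\bar{\ex B}_v}$.
\end{itemize}
The equivalence preserves stability, and identifies $\mathcal Y(\hat f)$ with $\bigoplus_v\mathcal Y(\hat f_v)$ compatibly with $\dbar$.
\end{lemma}

\begin{proof}
Over a small chart $U$ on $\ex F$, the edge over an internal edge $e$ has a neighborhood that is an open subset of the standard neck\footnote{See \cite[section 10]{iec} and \cite[section 2]{uts}.}
\[\ex N=\{zz'=\tau(u)\}\subset U\times\ex T_{[0,\infty)^2},\qquad\totb\tau>0.\]
This is the union of two halves, $\{\totb{z'}>0\}$ and $\{\totb z>0\}$, which overlap in the edge. The first half is the subset $\{\totb z<\totb\tau\}$ of $U\times\ex T_{[0,\infty)}$, to which Remark \ref{enlarge} applies. The second is similar.

Suppose that real functions $\psi(u,\totl z)$ and $\psi'(u,\totl{z'})$ on the halves both equal $\psi_0(u)$ on the edge. They are then the restrictions of the function $\psi+\psi'-\psi_0$ on $\ex N$. Likewise, exploded functions on the halves that agree on the edge can be written $z^k\psi_0(u)\psi$ and $z^k\psi_0(u)\psi'$ with $\psi=\psi'=1$ on the edge, and they are the restrictions of $z^k\psi_0\psi\psi'$. Hence
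\begin{itemize}
\item[$(*)$] a map or tensor on $\ex N$ is the same as a pair of maps or tensors on the halves that agree on the edge.
\end{itemize}

To cut $\hat f$, separate the halves of each neck, and drop the inequalities $\totb z<\totb\tau$ and $\totb{z'}<\totb\tau$. By Remark \ref{enlarge}, changes of coordinates and the complex structure extend uniquely over the new ends. So does the map to $\ex B_v$, because every $\alpha_j$ vanishing at $v$ is nondecreasing along $w_h$. This defines $\hat f_v$. Put $\tau_e=l\otimes\bar l$, where $l$ and $\bar l$ are the two copies of any point of the edge. Conditions (M) and (P) hold.

To glue, identify points $l$ and $\bar l$ of the two ends whenever $l\otimes\bar l=\tau_e$, and discard the rest of those ends. In any coordinates the result is $\ex N$, and by $(*)$ it is independent of coordinates and functorial. Complex structures glue because they are standard on edges. The maps $\hat f_v$ agree on the edge by (M), so they glue by $(*)$.

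The glued map lands in $\ex B$. Its vertices lie in $\totb{\ex B}$ by (P), so its internal edges do by convexity. Its ends do because the $\alpha_j$ are nondecreasing along the ends of $\gamma$. We have thus built a decorated family, and the two constructions are inverse.

Stability can be checked on the components of the smooth part with their special points, and these are unchanged. The statement about $\mathcal Y$ follows from $(*)$, as its sections vanish on edges.
\end{proof}

From now on fix a genus $g_v$ and an energy $E_v$ for each vertex. Let $\mathcal M_v$ be the stack of stable curves in $\ex B_v$ with that genus and energy, and with ends as in Lemma \ref{glue}. Write $\cut$ for the map $\hat f\mapsto(\hat f_v)$. Set
\[\ex Z:=\prod_{\text{flags }h}\ex B_{e(h)}/\ex T,\qquad
\Lambda:=\prod_{\text{internal }e}\{c\in\ex T:c^{m_e}=1\},\]
where $e(h)$ is the edge of $h$. Let $\ex Z'\subset\ex Z$ be the diagonal on which the $h$ and $\bar h$ coordinates agree for every internal edge.

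Consider a family in $\prod_v\mathcal M_v$ over $\ex F$ for which $ev\colon\ex F\to\ex Z$ is a submersion. Let $\check{\ex F}$ be the space of pairs $(u,(\tau_e))$ satisfying (M), with $u\in\ex F$. Let $\ex F^+\subset\check{\ex F}$ be the subset where (P) also holds.

Condition (M) is solvable exactly over the exploded manifold $\ex F':=\ex F\times_{\ex Z}\ex Z'$. In local trivializations it reads $\tau_e^{m_e}=r_e$ there, for exploded functions $r_e$ with $r_e=1$ when $m_e=0$. So $\check{\ex F}$ is an exploded manifold, and
\begin{equation}\label{torsor}
\check{\ex F}\longrightarrow\ex F'\ \text{ is a complete submersion whose fibers are free $\Lambda$--orbits.}
\end{equation}
Condition (P) is locally a finite set of strict tropical inequalities, so $\ex F^+$ is an exploded manifold too. By Lemma \ref{glue}, it represents the base change of $\cut$ to $\ex F$.

\begin{lemma}\label{completion}
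If $\ex F$ is an open subset of a product of $ev$--submersive Kuranishi charts on the $\mathcal M_v$, then $\ex F^+\tc\gamma=\check{\ex F}$.
\end{lemma}

\begin{proof}
The polytopes of $\ex B_v$ are cones about $v$. By (K3), each polytope $Q$ of $\ex F$ is therefore a cone about the point $o$ at which, for every $v$, the curve $f_v$ has a single vertex, placed at $v$.

Since $\check{\ex F}$ is a transverse fiber product, its polytopes are cut out by the tropical part of (M); see \cite[section 9]{iec}. They consist of a point of $Q$ together with real numbers $\totb{\tau_e}$, such that the vertex carrying the end $\bar h$ differs from the vertex carrying $h$ by $\totb{\tau_e}w_h$. These affine equations hold at the point $p_\gamma$ given by $o$ and the edge lengths of $\gamma$. So every polytope of $\check{\ex F}$ is a cone about $p_\gamma$.

The strict inequalities (P) hold at $p_\gamma$, and $p_\gamma$ is the only point where the decoration is an isomorphism. Completing $\ex F^+$ there recovers the whole cone.
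\end{proof}

\section{Gluing Kuranishi structures}\label{kuranishi}

We next check that the spaces $\ex F^+$ can serve as Kuranishi charts on $\Mg$. A section of $f^*T\ex B_v$ can take arbitrary values on the ends, so $ev$ is a submersion on $\mathcal M_v$. By (K1), we may choose an $ev$--submersive embedded Kuranishi structure on each $\mathcal M_v$. Let $\mathcal K_v$ be its Kuranishi category.

\begin{prop}\label{charts}
There is a weak product $\mathcal K$ of the $\mathcal K_v$ such that replacing each chart $\ex F/G$ by $\ex F^+/G$, and pulling back its obstruction sheaf, gives an embedded Kuranishi structure on $\cut^{-1}\prod_v\mathcal M_v\subset\Mg$. The orientation of $\ex F^+$ is the one induced through (\ref{torsor}) by the orientation of $\ex F$ and the complex orientations of $\ex Z$, $\ex Z'$ and $\Lambda$.
\end{prop}

\begin{proof}
\emph{Nested charts.} By (K2) and compactness, there are finitely many open substacks $\mathcal O_i=\prod_v\mathcal O_{v,i}$ and functions $\rho_i=\prod_v\rho_{v,i}$, for $1\leq i\leq r$, such that the sets $\{\rho_i>1/2\}$ cover the tuples of holomorphic curves. Here $\mathcal O_{v,i}$ lies in a chart of $\mathcal M_v$ whose sheaf $V_{v,i}$ is pulled back from domains on $\mathcal O_{v,i}$.

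Extend the $\rho_i$ by zero. They become continuous once we discard the closed sets $\overline{\{\rho_i>0\}}\setminus\mathcal O_i$, which contain no tuple of holomorphic curves. For nonempty $S\subset\{1,\dots,r\}$, put
\[\delta_S:=\min_{i\in S}\rho_i-\max_{j\notin S}\rho_j,\qquad
\mathcal O_S:=\Big\{\delta_S>\frac1{2r}\Big\},\qquad
V_S:=\bigoplus_v\max_{i\in S}V_{v,i}.\]
An empty maximum is $0$, and the last maximum is the largest of a nested collection of sheaves.

At a holomorphic tuple, list the $\rho_i$ in decreasing order, followed by $0$. One of the $r$ gaps exceeds $1/(2r)$, so the tuple lies in some $\mathcal O_S$. If $\delta_S$ and $\delta_{S'}$ are both positive at a point, then $S$ and $S'$ are nested, since otherwise $\rho_i>\rho_j>\rho_i$ for some $i$ and $j$. Hence $V_S$ and $V_{S'}$ are nested there.

Each $\dbar^{-1}V_S\cap\mathcal O_S$ is an open subchart $\ex F/G$ of a product chart, and the sets $\{\delta_S>0\}$ provide extensions. These charts form our weak product $\mathcal K$. By Lemma \ref{glue}, $\ex F^+/G$ represents $\dbar^{-1}(\cut^*V_S)\subset\cut^{-1}\mathcal O_S$. The properties of covering, nesting and extendibility pass to inverse images. It remains to check the conditions on a single sheaf $\cut^*V_S$. Write $V_S=\bigoplus_vV_v$.

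\emph{Simple generation.} Let $V_v$ be pulled back from $\ex C_v\to\ex R_v$, with group $G_v$. Use Lemma \ref{glue}, with target a point, to glue the $\ex C_v$ into a family $\ex C$ over the space $\ex R$ of all points of $\prod_v\ex R_v$ together with gluing parameters of positive length. By the same lemma, the universal curve over $\cut^{-1}\mathcal O_S$ maps to $\ex C/\prod_vG_v$ by holomorphic isomorphisms of fibers.

Extend the forms generating $V_v$ by zero to the rest of $\ex C$. Their values are vector fields on $\ex B_v$, which we transfer to $\ex B$ without changing them on $\bar{\ex B}_v$. To do so, restrict along the inclusions $U\subset U\tc v$ of standard charts meeting $\bar{\ex B}_v$, sum using a fixed partition of unity on $\ex B$, and take $(0,1)$--parts. These operations are linear over functions on $\ex R$ and commute with $\prod_vG_v$. So $\cut^*V_S$ is pulled back from domains.

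\emph{Transversality and orientation.} Let $f$ be holomorphic. By $(*)$, a section of $f^*T\ex B$ is a tuple of sections over the $f_v$ with equal values in $T\ex B_e$ at $h$ and $\bar h$, for each internal edge $e$. The same holds for vector fields on the domain, with $\mathbb C$ in place of $T\ex B_e$. Variations of the complex structure split with no condition. The maps $\mathbb C\to T\ex B_e$ given by $df$ have total kernel $\Lie\Lambda$ and total cokernel $T\ex Z/T\ex Z'$. Stable curves have no infinitesimal automorphisms, so the snake lemma gives a complex-linear exact sequence
\[0\longrightarrow\Lie\Lambda\longrightarrow T_f\Mg\xrightarrow{T\cut}\bigoplus_vT_{f_v}\mathcal M_v\longrightarrow T\ex Z/T\ex Z'\longrightarrow0.\]
The operator $D_t$ at $f$ is $T\cut$ followed by the operators $D_t$ at the $f_v$. The image of $T\cut$ contains $\ker Tev$, on which those operators are transverse to $V_S$. Hence $D_t$ is transverse to $\cut^*V_S$, and
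\[0\longrightarrow\Lie\Lambda\longrightarrow D_t^{-1}(\cut^*V_S)\longrightarrow\bigoplus_vD_t^{-1}V_v\longrightarrow T\ex Z/T\ex Z'\longrightarrow0\]
is exact for every $t$. This sequence is complex at $t=1$, and at $t=0$ it describes the tangent space of (\ref{torsor}). The two orientations therefore agree.
\end{proof}

Let $\check{\mathcal K}$ be the completion at $\gamma$ of the Kuranishi category with charts $\ex F^+/G$. By Lemma \ref{completion}, its charts are $\check{\ex F}/G$. By (\ref{torsor}), we have a fibration
\begin{equation}\label{phi}
\phi\colon\check{\mathcal K}\longrightarrow\mathcal K':=\mathcal K\times_{\ex Z}\ex Z'
\end{equation}
whose fibers are free $\Lambda$--orbits with their complex orientation.

\section{The evaluation maps}\label{evaluation}

This section writes down the spaces and maps that appear in (\ref{gf1}) and (\ref{gf2}). We treat the two formulae together, calling them the \emph{simple} and \emph{enhanced} cases. For any group $\Gamma$, let $\abs\Gamma$ be its order if it is finite, and $0$ otherwise.

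\begin{defn}
In the simple case, let $\ex S_{g,n}$ be a point. In the enhanced case, let $\ex S_{g,n}$ be
\begin{itemize}
\item the principal $\ex T^n$--bundle $\prod_i\ex L_i$ over the exploded Deligne--Mumford space $\Msw_{g,n}(pt)$, if $2g-2+n>0$;
\item $\ex T$, with $(c_1,c_2)$ acting by $c_1c_2$, if $(g,n)=(0,2)$;
\item a point otherwise.
\end{itemize}
For curves of genus $g$ whose ends have derivatives $w_1,\dots,w_n$, put
\[\ex P:=\ex S_{g,n}\times\prod_i\ex B^{w_i}\qquad\text{and}\qquad\ex X:=\ex P/\ex T^n.\]
\end{defn}

Orbit spaces and stabilizers are taken over orbifold charts of $\Msw_{g,n}(pt)$. Locally, $\ex P$ is the product of a chart and a torus $\ex T^k$, on which $\ex T^n$ acts through a monomial homomorphism. The image of such a homomorphism is a direct factor of $\ex T^k$. So $\ex X$ is a complete, almost-complex exploded orbifold, and all points of $\ex P$ have the same stabilizer $\Gamma\subset\ex T^n$.

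A family of curves over $\ex F$ determines an equivariant map from its bundle $\prod_i\ex L_i$ to $\ex P$. The components in $\ex B^{w_i}$ are the $x_i$. The component in $\ex S_{g,n}$ is given by stabilization \cite[section 4.1]{evc}, which has degree one on each end and so identifies the bundles $\ex L_i$. For $(g,n)=(0,2)$ it is $\zeta(l_1)/\zeta(l_2)$, where $\zeta$ is the holomorphic exploded function, unique up to scale, of degrees $1$ and $-1$ on the two ends. Passing to quotients gives a map
\[a\colon\ex F\longrightarrow\ex X.\]

In the simple case $a=ev$. In the enhanced case, \cite[section 5]{gfgw} defines the target of $EV$ from the part of $\ex P$ where the points lie in the actual ends and in $\ex B$, using the partially defined restriction of our action. Every orbit meets this part, as we can move far out along each end. So that target is $\ex X$, with $\Gamma$ retained as a trivially acting isotropy group. Retaining a finite $\Gamma$ leaves differential forms unchanged and divides integrals by $\abs\Gamma$. Where $\Gamma$ is infinite, $\mu$ is defined to be zero. In either event,
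\begin{equation}\label{EV}
EV_!=\abs\Gamma\,a_!.
\end{equation}

Now let $\ex X$, $\Gamma$ and $a$ refer to the glued curves in $\ex B$, and let $\ex S_v$, $\ex P_v$, $\ex X_v$, $\Gamma_v$ and $a_v$ refer to $\mathcal M_v$. The torus $\ex T^H$, where $H$ is the set of flags, acts on $\prod_v\ex P_v$. Let $\ex T^\gamma\subset\ex T^H$ be the subtorus where $c_hc_{\bar h}=1$ for each internal edge. It preserves the diagonal
\[\ex D:=\prod_v\ex S_v\times\prod_e\ex B_e\subset\prod_v\ex P_v.\]
The orbit space $\ex Y:=\ex D/\ex T^\gamma$ is a complete, almost-complex exploded orbifold for the same reason as $\ex X$. The stabilizer of each point of $\ex D$ in $\ex T^\gamma$ is the kernel of
\[\beta\colon\prod_v\Gamma_v\longrightarrow\Lambda,\qquad(c_h)\longmapsto(c_hc_{\bar h}).\]

Write $\ex X\tc\gamma$ for the completion of $\ex X$ at the image of the curves with tropical part $\gamma$ and genera $g_v$. There are maps
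\[\prod_v\ex X_v\xleftarrow{\ \Delta\ }\ex Y\xrightarrow{\ I\ }\ex X\tc\gamma.\]
The first is induced by the inclusion of $\ex D$. The second forgets $\ex B_e$ for each internal edge. In the enhanced case it also glues the domains with parameters $l_h\otimes l_{\bar h}$ and stabilizes, an unstable vertex of genus $0$ contributing a cylinder or a cap. This recipe makes sense where the points $l_h$ lie in the actual ends, and $I$ is its tropical completion at the image of $\gamma$. The map $I$ is a submersion, because gluing parameters and moduli of components are local coordinates on $\Msw_{g,n}(pt)$.

These are the maps in the gluing formulae. Indeed, \cite{gfgw} forms the middle space from the part of $\ex D$ where the points lie in the actual ends and in the $\bar{\ex B}_e$, and then completes at the image of $\gamma$. The completion of that part is $\ex D$. So $I=i^{[\gamma]}$ in the simple case. In the enhanced case, $I^{[\gamma]}$ is $I$ with the isotropy groups $\ker\beta$ and $\Gamma$ retained, and therefore
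\begin{equation}\label{I}
I^{[\gamma]}_!=\frac{\abs\Gamma}{\abs{\ker\beta}}\,I_!\qquad\text{when $\ker\beta$ is finite.}
\end{equation}

\section{The gluing formulae}\label{formulae}

We first push forward from $\check{\mathcal K}$, and then sum over the genera and energies of the vertices.

\begin{thm}\label{identity}
Let $\theta_v$ be a cohomology class on $\mathcal K_v$ for each $v$, and let $\theta$ be the pullback of $\prod_v\theta_v$ to $\check{\mathcal K}$. In both the simple and the enhanced case,
\[(a\tc\gamma)_!\theta=\abs{\im\beta}\;I_!\Delta^*\prod_v(a_v)_!\theta_v.\]
\end{thm}

\begin{proof}
Given a point of $\check{\ex F}$, choose $l\in\prod_h\ex L_h$ with $l_h\otimes l_{\bar h}=\tau_e$ for each internal edge. This choice is unique up to $\ex T^\gamma$, and (M) says that the image $d$ of $l$ in $\prod_v\ex P_v$ lies in $\ex D$. We obtain a map $b\colon\check{\mathcal K}\to\ex Y$.

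We have $a\tc\gamma=I\circ b$. Over $p_\gamma$, where no $f_v$ has an internal edge, this is the definition of $I$, and completed maps are determined by their restrictions to that fiber.

Let $\ex X'\subset\prod_v\ex X_v$ be the inverse image of $\ex Z'$. We have a commutative diagram
\[\begin{tikzcd}
\check{\mathcal K}\rar{\phi}\dar{b}&\mathcal K'\rar\dar&\mathcal K\dar{\prod_va_v}\\
\ex Y\rar{y}&\ex X'\rar[hook]&\prod_v\ex X_v
\end{tikzcd}\]
whose bottom row composes to $\Delta$. The right-hand square is base change along $\ex Z'\to\ex Z$. As $\ex X'=(\ex T^H\ex D)/\ex T^H$, the map $y$ is a representable submersion.

It remains to compare the fibers of $\phi$ and $y$. An element of $\ex T^H$ keeps $d$ inside $\ex D$ exactly when $(c_hc_{\bar h})^{m_e}=1$ for every internal edge. Modulo $\ex T^\gamma$, such elements form the group $\Lambda$, and those fixing $d$ form $\im\beta$. So $b$ sends a fiber of $\phi$ onto a fiber of $y$ by the quotient map
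\[\Lambda\longrightarrow\Lambda/\im\beta,\]
which has degree $\abs{\im\beta}$. Applying (V3) to the right-hand arrow, (V2) to the right-hand square and Lemma \ref{push}(ii) to the left-hand square gives
\[b_!\theta=\abs{\im\beta}\;\Delta^*\prod_v(a_v)_!\theta_v.\]
Now apply $I_!$ and use Lemma \ref{push}(i).
\end{proof}

For a complex vector bundle $W$, the invariants $\eta(W)$ and $\mu(W)$ are defined by inserting the factor $c(W)$ into the definitions of $\eta$ and $\mu$. Let $\mathcal K_{\ex B}$ be the Kuranishi category used to define them. The contributions $\eta(W)\tc\gamma$ and $\mu(W)\tc\gamma$ are the corresponding pushforwards from $\mathcal K_{\ex B}\tc\gamma$.

\begin{thm}[Parker \cite{gfgw}]\label{main}
Let $W$ be a complex vector bundle on $\Msw(\ex B)$ whose pullback to $\Mg$ is isomorphic to $\cut^*\bigoplus_vW_v$, for bundles $W_v$ on the stacks of curves in $\ex B\tc v$. Then
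\[\eta(W)\tc\gamma=\frac{k_\gamma}{\abs{\Aut\gamma}}\,i^{[\gamma]}_!\Delta^*\prod_v\eta^{[\gamma_v]}(W_v)\]
and
\[\mu(W)\tc\gamma=\frac1{\abs{\Aut\gamma}}\,I^{[\gamma]}_!\Delta^*\prod_v\mu^{[\gamma_v]}(W_v).\]
\end{thm}

Taking $W=0$ gives (\ref{gf1}) and (\ref{gf2}). Cutting does not change the tautological line at an end of $\gamma$, so the theorem also applies to any sum of tautological line bundles. This gives the versions with gravitational descendants.

\begin{proof}
Decorating a curve changes neither its tangent space nor $\mathcal Y$, so the charts of $\mathcal K_{\ex B}$ pull back to an embedded Kuranishi structure on $\Mg$. By Lemma \ref{decorate}, its completion is an $\abs{\Aut\gamma}$--fold cover of $\mathcal K_{\ex B}\tc\gamma$. By Lemma \ref{push}(ii) with $y$ the identity, we may push forward from this cover and divide by $\abs{\Aut\gamma}$.

The stack $\Mg$ is the disjoint union of the pieces $\cut^{-1}\prod_v\mathcal M_v$, indexed by the $g_v$ and $E_v$. On each piece, (K1) gives a homotopy from the pulled-back structure to that of Proposition \ref{charts}. Completing this homotopy at $\gamma$ gives a cobordism to $\check{\mathcal K}$, over which $a\tc\gamma$ and $W$ are defined. By (V1) and Theorem \ref{identity}, the piece contributes
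\begin{equation}\label{piece}
\frac{\abs{\im\beta}}{\abs{\Aut\gamma}}\;I_!\Delta^*\prod_v(a_v)_!c(W_v)
\end{equation}
to $(a\tc\gamma)_!c(W)$. Both $E$ and $2g-2+n$ are additive under gluing, so the powers of $q$ and $\hbar$ match. Only the constants remain to be checked.

In the simple case, $\prod_v\Gamma_v=\prod_h\{c^{m_{e(h)}}=1\}$, so $\beta$ is surjective. Then $\abs{\im\beta}=\abs\Lambda=k_\gamma$, even when some $m_e$ is $0$. This proves the first formula.

In the enhanced case, suppose first that $\ker\beta$ is finite. Then
\[\abs\Gamma\,\abs{\im\beta}=\frac{\abs\Gamma}{\abs{\ker\beta}}\prod_v\abs{\Gamma_v}.\]
By (\ref{EV}) and (\ref{I}), multiplying (\ref{piece}) by $\abs\Gamma$ gives the required term of the second formula.

If $\ker\beta$ is infinite, then so is some $\Gamma_v$, and the term on the right of the second formula vanishes. To treat the left, take an element of $\ker\beta$ with some $c_h$ of infinite order. The edge of $h$ then has multiplicity $0$, and its vertex has genus $0$ and at most two flags. Both $\bar h$ and the other flag at that vertex, where they exist, carry $c_h^{-1}$. As $\gamma$ is connected, it is a chain or a cycle of such vertices, and all its multiplicities are $0$.

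If this $\gamma$ has an end, then $(g,n)$ is $(0,1)$ or $(0,2)$ and $\Gamma$ is infinite, so the term on the left vanishes by (\ref{EV}). Otherwise $(g,n)$ is $(0,0)$ or $(1,0)$, and $EV=ev$ is the map to a point. There is then an internal edge, so $k_\gamma=0$, and the term vanishes by the simple case of (\ref{piece}).
\end{proof}

\end{document}
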